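# Damping of spin sound in a two-component Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damping of sound in a uniform, dilute, two-component Bose gas with equal masses, going one order beyond the Landau and Beliaev processes. With the components coupled, the damping linear in the wave number $q$ vanishes in exactly one case, the spin mode of the symmetric mixture. We show that this mode relaxes at the rate $D(T)q^2$ through four-quasiparticle processes, and we obtain $D(T)$ as an explicit double integral. It grows as $T^7$ at low temperature and as $T^2\ln^2T$ above the interaction energy. For repulsive coupling the zero-temperature rate is proportional to $q^{11}$. The coefficients of these laws are calculated. Inter-component coupling does not in general enhance damping: at low temperature, repulsion reduces the long-wavelength damping of both modes of the symmetric mixture.

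## I. Introduction

The lifetime of the collective modes of a Bose-Einstein condensate is a direct measure of the interaction between its quasiparticles. In a one-component gas, a phonon either splits in two (Beliaev damping [1]) or is absorbed by a thermal excitation (Landau damping [2–4]). At small wave number and nonzero temperature the second process dominates and gives a rate linear in $q$. A recent mathematical treatment is given in Ref. [5]. When a concave dispersion forbids these processes, four-phonon scattering takes over [6,7].

A two-component condensate supports a spin mode as well as a density mode. Spin oscillations and both sounds have been observed in a symmetric sodium mixture [8,9]. Bhattacherjee [10] expressed the Landau and Beliaev rates of a binary gas as sums over Bogoliubov modes. The sums were left unevaluated, and the extra terms in the matrix elements were taken to show that coupling enhances damping.

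Later work has concentrated on the symmetric mixture. Recati and Piazza [11] stated its selection rule and calculated the decay of the density mode at $T=0$. Sekino, Tajima and Uchino [12] found from Bogoliubov theory that the regular spin conductivity vanishes at zero frequency in the miscible phase. Spin sound has also been studied by hydrodynamics with spin drag [13] and by stochastic simulations in two dimensions [14]. The hydrodynamics of planar magnets suggests a damping proportional to $q^2$ [15], and four-magnon damping has been calculated for antiferromagnets [16]. To our knowledge, the leading long-wavelength damping of spin sound in the symmetric Bose mixture has not been derived microscopically.

In this paper we first evaluate the three-quasiparticle rates and show that they do not give this leading term. We then calculate it at the next order. The main result is Eq. (17), with the limits (21) and (23) and the zero-temperature law (25). We use the familiar device of treating a soft phonon as a background for the other quasiparticles. All rates are golden-rule rates at leading order in the gas parameter.

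## II. Finite temperature model beyond mean field

We consider a uniform gas in three dimensions, with equal masses as in Ref. [10], and set $\hbar=k_B=1$:

$$
H=\int d\mathbf r\Big[-\sum_\sigma\psi_\sigma^\dagger\frac{\nabla^2}{2m}\psi_\sigma+\frac12\sum_{\sigma\sigma'}g_{\sigma\sigma'}\psi_\sigma^\dagger\psi_{\sigma'}^\dagger\psi_{\sigma'}\psi_\sigma\Big].\tag{1}
$$

The mixture is miscible and coupled: $g_{11},g_{22}>0$ and $0<g_{12}^2<g_{11}g_{22}$. We take the dilute limit at fixed ratios of the couplings and fixed $T/gn$. The expansion parameter is $\sqrt{na^3}\max(1,T/gn)$, where $a$ is a scattering length. At fixed $gn$, three-quasiparticle rates are of order $1/n$ and four-quasiparticle rates are of order $1/n^2$. Both follow from tree amplitudes. We write $\Gamma$ for the relaxation rate of a mode's occupation, so its amplitude decays at $\Gamma/2$.

Let $\sqrt{n_\sigma}e^{i\theta_\sigma}$ be any solution of the coupled Gross-Pitaevskii equations, and let $\mathbf v_\sigma=\nabla\theta_\sigma/m$. Substituting $\psi_\sigma=e^{i\theta_\sigma}(\sqrt{n_\sigma}+\phi_\sigma)$ gives the Lagrangian density

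$$
\mathcal L=\sum_\sigma\phi_\sigma^*\Big[i\partial_t+i\mathbf v_\sigma\!\cdot\!\nabla+\frac i2\nabla\!\cdot\!\mathbf v_\sigma+\frac{\nabla^2}{2m}-\frac{\nabla^2\sqrt{n_\sigma}}{2m\sqrt{n_\sigma}}\Big]\phi_\sigma-\frac12\sum_{\sigma\sigma'}g_{\sigma\sigma'}\rho_\sigma\rho_{\sigma'},\tag{2}
$$

where $\rho_\sigma=\sqrt{n_\sigma}(\phi_\sigma+\phi_\sigma^*)+|\phi_\sigma|^2$. The background phases enter only through $\mathbf v_\sigma$.

**Three-quasiparticle amplitude.** For constant $n_\sigma$ and $\mathbf v_\sigma$, a mode has the form $\phi_\sigma=U_\sigma\alpha e^{i(\mathbf k\cdot\mathbf r-\omega t)}+V_\sigma\alpha^\dagger e^{-i(\mathbf k\cdot\mathbf r-\omega t)}$. Put $e=k^2/2m$, $\Omega_\sigma=\omega-\mathbf k\cdot\mathbf v_\sigma$ and $R_\sigma=U_\sigma+V_\sigma$. The Bogoliubov-de Gennes equations read

$$
U_\sigma-V_\sigma=\frac{\Omega_\sigma}{e}R_\sigma,\qquad(\Omega_\sigma^2-e^2)R_\sigma=2e\sqrt{n_\sigma}\,W_\sigma,\qquad W_\sigma=\sum_{\sigma'}g_{\sigma\sigma'}\sqrt{n_{\sigma'}}R_{\sigma'},\tag{3}
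$$

with normalization $\sum_\sigma R_\sigma^2\Omega_\sigma/e=1$.

We count all legs of a vertex as incoming. An outgoing leg has its signs of $\omega$ and $\mathbf k$ reversed, so $\sum\omega_i=0$ and $\sum\mathbf k_i=0$. The cubic term of Eq. (2) gives

$$
M=\sum_\sigma\sum_{\rm cyc}W_{\sigma1}(U_{\sigma2}V_{\sigma3}+V_{\sigma2}U_{\sigma3})=\sum_\sigma\frac{R_{\sigma1}R_{\sigma2}R_{\sigma3}}{4\sqrt{n_\sigma}\,e_1e_2e_3}F(\Omega_{\sigma1},\Omega_{\sigma2},\Omega_{\sigma3}),\tag{4}
$$

$$
F(\omega_1,\omega_2,\omega_3)=\sum_{\rm cyc}(\omega_1^2-e_1^2)(e_2e_3-\omega_2\omega_3)=\sum_{\rm cyc}e_1\omega_2\omega_3\frac{\mathbf k_2\cdot\mathbf k_3}{m}-e_1e_2e_3\sum_ie_i.\tag{5}
$$

The second form of $F$ follows from $\sum\omega_i=0$ and $e_1-e_2-e_3=\mathbf k_2\cdot\mathbf k_3/m$.

For the gas at rest, let $O_{\sigma\lambda}$ be the orthonormal eigenvectors of the matrix $\sqrt{n_\sigma}g_{\sigma\sigma'}\sqrt{n_{\sigma'}}$, with eigenvalues $\mu_\lambda=mc_\lambda^2$. The energies are $\epsilon_\lambda=\sqrt{e^2+2\mu_\lambda e}$, and $R_\sigma=O_{\sigma\lambda}\sqrt{e/\epsilon_\lambda}$. Hence

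$$
M=\frac{C_{\lambda_1\lambda_2\lambda_3}F}{4\sqrt{\prod_ie_i\epsilon_i}},\qquad C_{\lambda_1\lambda_2\lambda_3}=\sum_\sigma\frac{O_{\sigma\lambda_1}O_{\sigma\lambda_2}O_{\sigma\lambda_3}}{\sqrt{n_\sigma}}.\tag{6}
$$

We also write $E_\lambda=e+\mu_\lambda$, so that $k\,dk=m\epsilon\,d\epsilon/E$.

If all three legs are phonons, put $\mathbf u_i=\mathbf k_i/\omega_i$, a vector of length $1/c_i$. Then

$$
F=P(t_1+t_2+t_3),\qquad P=\frac{(\omega_1\omega_2\omega_3)^2}{2m^2},\qquad t_1=u_1^2\,\mathbf u_2\cdot\mathbf u_3\quad\text{(and cyclic)}.\tag{7}
$$

The conservation laws put the tips of the $\mathbf u_i$ on one line. If legs 2 and 3 share a branch and $y$ is the cosine between $\mathbf u_2$ and $\mathbf u_3$, it follows that $\sum t_i=u_2^2[u_1^2y+u_2^2(1+y)]$.

**Landau and Beliaev damping.** Consider a phonon of branch $\lambda$ with $q\to0$ at fixed $T>0$.

In Beliaev decay all momenta are $O(q)$. In a Landau process that changes the branch of the thermal excitation, the energy difference between the branches must be bridged. This requires $k=O(q)$ or $k\gtrsim m|\mu_1-\mu_2|/q$. The second region is exponentially suppressed. In the first, $M^2=O(q^3)$, the phase space is $O(q^2)$ and the Bose factor is $O(T/q)$. These processes therefore contribute $O(Tq^4)$.

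There remains absorption by an excitation that stays in its branch $\nu$. Expanding Eq. (5) in $q$ gives

$$
M=C_{\lambda\nu\nu}\sqrt{\frac{q}{2mc_\lambda}}\Big(\frac{\mu_\nu e}{\epsilon_\nu}+c_\lambda\,\mathbf k\cdot\hat{\mathbf q}\Big).
$$

Energy conservation sets $\hat{\mathbf k}\cdot\hat{\mathbf q}=c_\lambda/\epsilon_\nu'$, where $\epsilon'_\nu=d\epsilon_\nu/dk$. With $f$ the Bose function, the golden rule gives $\Gamma_\lambda=\Lambda_\lambda q+o(q)$, where

$$
\Lambda_\lambda=\frac1{4\pi m}\sum_\nu C_{\lambda\nu\nu}^2\int_{\epsilon_\nu'>c_\lambda}\frac{k^2dk}{\epsilon_\nu'}\,[-f'(\epsilon_\nu)]\Big(\frac{\mu_\nu e}{\epsilon_\nu}+\frac{\mu_\lambda\epsilon_\nu}{E_\nu}\Big)^2.\tag{8}
$$

As $T\to0$ this becomes

$$
\Lambda_\lambda\simeq\frac{\pi^3T^4}{15m}\sum_{\nu:\,c_\nu\ge c_\lambda}\frac{C_{\lambda\nu\nu}^2}{c_\nu^4}\Big(\frac12+\frac{\mu_\lambda}{\mu_\nu}\Big)^2.\tag{9}
$$

For one component it reduces to the known value $3\pi^3T^4/(20mnc^4)$ [2–4].

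Every integral in Eq. (8) is positive. Thus $\Lambda_\lambda=0$ exactly when both coefficients $C_{\lambda\nu\nu}$ vanish. Let the eigenvector of branch $\lambda$ be $(o_1,o_2)$. Since $g_{12}\neq0$, both entries are nonzero, and the two conditions are

$$
\frac{o_1^3}{\sqrt{n_1}}+\frac{o_2^3}{\sqrt{n_2}}=0,\qquad\frac{o_2}{\sqrt{n_1}}+\frac{o_1}{\sqrt{n_2}}=0.
$$

They force $n_1=n_2$ and $o_2=-o_1$, which in turn requires $g_{11}=g_{22}$. *The linear damping vanishes for the spin mode of the symmetric mixture and in no other case.*

From now on $n_1=n_2=n$ and $g_{11}=g_{22}=g$. The density ($d$) and spin ($s$) branches have $\mu_{d,s}=(g\pm g_{12})n$. We define

$$
r=\frac g{g_{12}},\qquad\Delta=\mu_d-\mu_s,\qquad\beta=\frac{\mu_s}{\mu_d}.
$$

Here $C=1/\sqrt{2n}$ for an even number of spin legs and $C=0$ otherwise, which is the selection rule of Ref. [11].

For $g_{12}>0$ and $T\to0$, comparison with the uncoupled gas at the same $g$ and $n$ gives

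$$
\frac{\Lambda_d}{\Lambda_{\rm uncoupled}}=\frac12\Big(\frac g{g+g_{12}}\Big)^2,\qquad\Lambda_s=0.\tag{10}
$$

Both modes are less damped than without coupling. The enhancement stated in Ref. [10] therefore does not hold in general.

For $g_{12}>0$ and $c_sq\ll T,\mu_s$, the surviving three-phonon process for the spin mode is $s(q)+s(k)\to d$. Put $k=xq$. The difference of Bose factors is $Tc_sq/\epsilon_s\epsilon_d$, and Eqs. (6) and (7) give

$$
\Gamma_s^{(3)}=\frac{Tq^4}{32\pi mnc_s}\int_{x_-}^{x_+}dx\,x(1+x)\Big[2+\beta-\frac{(1-\beta^2)(1+x)^2}{2x}\Big]^2,\qquad x_\pm=\frac{1\pm\sqrt\beta}{1\mp\sqrt\beta}.\tag{11}
$$

We now show that the next order in the gas parameter contains a lower power of $q$.

**Four-quasiparticle amplitude.** Label the components by $\sigma=\pm1$. By Eq. (3) and the continuity equation, absorbing one spin phonon corresponds to the background

$$
n_\sigma=n(1+\sigma\eta),\qquad\mathbf v_\sigma=\sigma c_s\eta\,\hat{\mathbf q},\qquad\eta=\eta_qe^{i(\mathbf q\cdot\mathbf r-c_sqt)},\qquad\eta_q^2=\frac q{4mnc_s}.\tag{12}
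$$

The tree amplitude $M_4$ for this phonon and three other quasiparticles is the term linear in $\eta$ of the three-leg amplitude in this background. The three legs must include an odd number of spin quasiparticles.

The amplitude consists of a contact term and three exchange terms. In each exchange term the phonon converts one leg $i$ to the other branch. Let $\tau_i=+1$ for a density leg and $\tau_i=-1$ for a spin leg. As $q\to0$, the denominator $(\omega_i+c_sq)^2-\epsilon_{\rm other}^2(\mathbf k_i+\mathbf q)$ tends to $2\tau_i\Delta e_i$, which is nonzero. The gradient terms of the background in Eq. (2) also vanish with $q$. We may therefore take $\eta$ constant and use Eq. (4).

To first order in $\eta$, Eq. (3) is

$$
(\omega^2-e^2)R_\sigma-2en(gR_\sigma+g_{12}R_{-\sigma})=2\eta\,(egn+c_s\omega\,\mathbf k\cdot\hat{\mathbf q})\,\sigma R_\sigma.
$$

Multiplication by $\sigma$ interchanges the two branches. Energies and norms are therefore unchanged at this order, and

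$$
R_{\sigma i}=R^{(0)}_{\sigma i}(1+\sigma\chi_i),\qquad\chi_i=\tau_i\eta\Big(\frac r2+\frac{c_s\omega_i\,\mathbf k_i\cdot\hat{\mathbf q}}{\Delta e_i}\Big).\tag{13}
$$

In Eq. (4) the product of the three $R^{(0)}$ is $\sigma2^{-3/2}\prod_i\sqrt{e_i/\epsilon_i}$. The sum over $\sigma$ selects three first-order terms: those from $\chi_i$, from $n_\sigma^{-1/2}$, and from the Doppler shifts in $F$. The result is

$$
M_4=\eta_q\,\frac{A+c_s\,\hat{\mathbf q}\cdot\mathbf B}{4\sqrt{2n\prod_ie_i\epsilon_i}},\tag{14}
$$

$$
A=\frac12\Big(r\sum_i\tau_i-1\Big)F,\qquad\mathbf B=\sum_i\mathbf k_i\Big(\frac{\tau_i\omega_i}{\Delta e_i}F-\frac{\partial F}{\partial\omega_i}\Big).\tag{15}
$$

The derivatives are taken at fixed momenta. Either form of Eq. (5) may be used, because $\sum\mathbf k_i=0$.

As a check, take $g_{12}=g$. A uniform change of polarization is then a spin rotation and cannot open a forbidden process, so $A$ must vanish. It does: $r\sum\tau_i=1$ for one spin leg, and $F=0$ for three.

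**Damping at finite temperature.** The spin phonon is absorbed either in $q+1\to2+3$ or in $q+2+3\to1$. Subtracting the inverse processes supplies a factor $1-e^{-c_sq/T}$. The two contributions become equal as $q\to0$, so

$$
\Gamma_s=\frac{2c_sq}T\sum_{\rm ch}S\int\frac{d^3k_2\,d^3k_3}{(2\pi)^6}\,2\pi\delta(\epsilon_1-\epsilon_2-\epsilon_3)\,|M_4|^2\,\mathcal N,\tag{16}
$$

where

$$
\mathcal N=f_1(1+f_2)(1+f_3)=\Big[8\prod_i\sinh\frac{\epsilon_i}{2T}\Big]^{-1}.
$$

The channels $1\to2+3$ are $s\to s+s$ and $s\to d+d$, with $S=1/2$, and $d\to d+s$, with $S=1$. All three are forbidden in the absence of the phonon.

Averaging over orientations replaces $(A+c_s\hat{\mathbf q}\cdot\mathbf B)^2$ by $A^2+c_s^2B^2/3$. The remaining measure is $8\pi^2\prod_ik_i\,dk_i$. Changing to energies, we obtain

$$
\boxed{\;\lim_{q\to0}\frac{\Gamma_s}{q^2}=D(T)=\frac{m^2}{256\pi^3n^2T}\sum_{\rm ch}S\int d\epsilon_2\,d\epsilon_3\;\frac{A^2+c_s^2B^2/3}{\prod_ie_iE_i}\;\mathcal N\;}\tag{17}
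$$

Here $(\omega_1,\omega_2,\omega_3)=(\epsilon_2+\epsilon_3,-\epsilon_2,-\epsilon_3)$. The integral covers the positive energies for which $k_1,k_2,k_3$ form a triangle. Equation (17) holds for either sign of $g_{12}$ and any fixed $T/gn$.

The integral converges at small energies by the estimates given below, and at large energies because of $\mathcal N$. The channel $s\to s+s$ is always open, since the dispersion is convex. Hence $D>0$ at every $T>0$.

Three kinds of term at order $1/n^2$ are not captured by this limit, and none contributes to $D$.

1. One of the three legs may have momentum $O(q)$. The other two then share a branch, apart from exponentially rare momenta. Away from resonances, $|M_4|^2=O(q^2)$, the phase space is $O(q^2)$ and the statistical factor is $O(1)$. The contribution is $O(q^4)$. The region with all legs soft contributes less.
2. The exchanged quasiparticle can be on shell only if $k_i=O(q)$ or $k_i\gtrsim m|\Delta|/q$. Once it is given its width, integration across the resonance returns the three-quasiparticle rate already counted.
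3. Loop corrections to three-quasiparticle processes have the same restricted kinematics as those processes.

For $T\sim gn$ and couplings of comparable size, $D\sim na^3/m$. It exceeds the rate (11) for $q\ll mc_s(na^3)^{1/4}$.

**Low temperature.** Let $0<g_{12}<g$ and $T\to0$. All legs are then phonons, and $s\to d+d$ is closed.

In Eq. (7), $\omega_i\,\partial F/\partial\omega_i=F-Pt_i$. We also have $\mathbf k_i\omega_i/e_i=2\mu_i\mathbf u_i$ and $2\tau_i\mu_i/\Delta-1=r\tau_i$. Therefore

$$
\mathbf B=\sum_i\mathbf u_i\,(r\tau_iF+Pt_i),\qquad\prod_ie_iE_i=\frac{(\epsilon_1\epsilon_2\epsilon_3)^2}8.\tag{18}
$$

In the channel $s\to s+s$ the three phonons are collinear and $t_i=c_s^{-4}$. If $\vartheta$ is the angle between their direction and $\mathbf q$, then

$$
A+c_s\hat{\mathbf q}\cdot\mathbf B=-FX,\qquad X=\frac{3r+1}2+(3r-1)\cos\vartheta,\qquad\langle X^2\rangle=\frac{63r^2-6r+7}{12}.\tag{19}
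$$

In the channel $d\to d+s$, put $\epsilon_2=Tx$ and $\epsilon_3=Tx'$. The cosine between the two density phonons is

$$
y=1-\frac{(1-\beta)x'^2}{2\beta x(x+x')}.
$$

In units $c_d=1$, write their vectors $\mathbf u$ as $\mathbf h\pm\boldsymbol\ell$ and that of the spin phonon as $\mathbf h+\boldsymbol\ell'$, with $\boldsymbol\ell'\parallel\boldsymbol\ell\perp\mathbf h$. Then $h^2=(1+y)/2$ and $\ell'^2=1/\beta-h^2$. With $Y=\beta+(1+\beta)y$,

$$
\sum_it_i=\frac Y\beta,\qquad\sum_it_i\mathbf u_i=\frac Y\beta\,\mathbf h+\Big(\frac Y\beta-2\Big)\boldsymbol\ell'.
$$

Since $r=(1+\beta)/(1-\beta)$, Eqs. (15) and (18) give

$$
A=\frac{PY}{1-\beta},\qquad\mathbf B=\frac{2P}{1-\beta}\Big[\frac Y\beta\,\mathbf h-(Y+1-\beta)\boldsymbol\ell'\Big].
$$

Thus $A^2+c_s^2B^2/3=P^2G(y)/c_d^8$, where

$$
G(y)=\frac1{(1-\beta)^2}\Big\{Y^2+\frac23\Big[\frac{(1+y)Y^2}\beta+(2-\beta-\beta y)(Y+1-\beta)^2\Big]\Big\}.\tag{20}
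$$

Adding the two channels,

$$
D\simeq\frac{T^7}{128\pi^3m^2n^2}\Big[\frac{3(63r^2-6r+7)}{8c_s^8}\,J+\frac{K(\beta)}{c_d^8}\Big],\tag{21}
$$

$$
J=\int_0^\infty\!\!\int_0^\infty dx\,dx'\,[xx'(x+x')]^2\mathcal N,\qquad K(\beta)=\iint_{y\ge-1}dx\,dx'\,[xx'(x+x')]^2\mathcal N\,G(y).
$$

The constant $J$ has a closed form. Expanding $\mathcal N=\sum_{i,j\ge1}\min(i,j)e^{-ix-jx'}$ gives

$$
J=96[\zeta(7)+\zeta(5,2)+\zeta(3,4)]+72[\zeta(7)+2\zeta(4,3)],
$$

where $\zeta(p,p')=\sum_{i>j\ge1}i^{-p}j^{-p'}$. Euler's evaluations [17] are

$$
\begin{aligned}
\zeta(5,2)&=5\zeta(2)\zeta(5)+2\zeta(3)\zeta(4)-11\zeta(7),\\
\zeta(4,3)&=17\zeta(7)-10\zeta(2)\zeta(5),\\
\zeta(3,4)&=\zeta(3)\zeta(4)-\zeta(7)-\zeta(4,3).
\end{aligned}
$$

Hence $J=288\zeta(3)\zeta(4)-168\zeta(7)\approx205.3$.

For small $\beta$, the domain of $K$ is $x'\lesssim\sqrt\beta\,x$ and $G=O(1/\beta)$, so $K$ stays bounded. The second term of Eq. (21) is then smaller than the first by $O(\beta^4)$. This is the case for sodium, where $g_{12}$ is close to $g$.

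**High temperature.** Let $\mu$ denote the common order of $\mu_d$, $\mu_s$ and $|\Delta|$. Take $T\gg\mu$, with the expansion parameter still small.

Put $z_i=\omega_i/e_i$. The first form of Eq. (5), with $\omega_i^2-e_i^2=2\mu_ie_i$, gives $F=2e_1e_2e_3\Phi$ and $\mathbf B=2e_1e_2e_3\mathbf b$, where

$$
\Phi=\sum_{\rm cyc}\mu_1(1-z_2z_3),\qquad\mathbf b=\sum_{\rm cyc}\mathbf k_1\Big[z_1\Big(\frac{\tau_1\Phi}\Delta-1\Big)+\frac{\mu_2z_3+\mu_3z_2}{e_1}\Big].\tag{22}
$$

First suppose that $\epsilon_2,\epsilon_3\gg\mu$. Up to relative errors $O(\mu/\min\epsilon_i)$, we have $z_1=-z_2=-z_3=1$, $\Phi=2(\mu_2+\mu_3)$ and $\mathbf k_2\perp\mathbf k_3$. To the same accuracy the term $A^2$ is negligible. In the channels $s\to s+s$, $s\to d+d$ and $d\to d+s$, respectively,

$$
\frac{\mathbf b}2=-(2r-1)\mathbf k_1,\qquad-\mathbf k_1,\qquad\mathbf k_3-(2r-1)\mathbf k_2.
$$

After symmetrizing in $\epsilon_2$ and $\epsilon_3$, this gives $\sum Sb^2=8m[1+(2r-1)^2]\epsilon_1$. Below the thermal cutoff, $\epsilon_1\mathcal N\simeq T^3/\epsilon_2\epsilon_3$, whose integral is $T^3\ln^2(T/\mu)$. The relative errors integrate to a single logarithm.

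Next suppose that one product, say leg 3, has $\epsilon_3\lesssim\mu\lesssim\epsilon_1$. Although $z_3=O(\sqrt{m\mu}/k_3)$ can be large, $\Phi$ and $c_sb$ remain $O(c_sk_1)$:

- If legs 1 and 2 share a branch, this follows from $z_1+z_2=O(\mu\epsilon_3/\epsilon_1^2)$ and $\mathbf k_1/e_1+\mathbf k_2/e_2=O(k_3/e_1)$.
- Otherwise, energy conservation requires $k_3\gtrsim m\mu/k_1$, and it follows from $\tau_1z_1\mathbf k_1+\tau_2z_2\mathbf k_2=O(k_3)$.

The integrand also carries the factor $e_3/E_3=O(\epsilon_3^2/\mu^2)$. It therefore vanishes linearly as $\epsilon_3\to0$, and this region gives at most one logarithm. The region with all energies $O(\mu)$ gives none. Thus

$$
D=\frac{m^2\mu_sT^2}{24\pi^3n^2}\,\big[1+(2r-1)^2\big]\Big[\ln^2\frac T\mu+O\Big(\ln\frac T\mu\Big)\Big].\tag{23}
$$

**Zero temperature and $T\ll c_sq$.** Again let $0<g_{12}<g$. Emitting density quasiparticles of total momentum $p$ costs at least $c_dp$. By convexity, a spin quasiparticle that transfers this momentum releases at most $\epsilon_s'(q)p$. Such emission is impossible while $\epsilon_s'(q)<c_d$. The decays $s\to s+s$ and $s\to d+d$ are forbidden by symmetry. At $T=0$ and small $q$, the leading decay is therefore $s\to s+s+s$, into nearly collinear phonons.

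At long wavelengths, eliminating the densities leaves a Lagrangian that depends only on first derivatives of the phases. For collinear spin phonons, each external leg supplies a factor $\sqrt{k_i}$. An exchanged density phonon of momentum $p$ supplies $p^2/[(c_s^2-c_d^2)p^2]$, which is independent of $p$. So $M_4$ is a constant times $\sqrt{qk_1k_2k_3}$. Equations (14) and (19) at $\vartheta=0$ fix the constant:

$$
M_4=-\frac{3(9r-1)}{16mn}\sqrt{qk_1k_2k_3}.\tag{24}
$$

Away from collinearity the denominators are at least $[c_d^2-\epsilon_s'(q)^2]p^2$ in magnitude, so there is no singular enhancement.

Equation (24) allows an independent check. It implies that a copropagating polarization $\eta$ shifts the spin sound velocity by $-\tfrac38(9r-1)c_s\eta^2$. This equals the nonlinear coefficient of the modified Korteweg-de Vries equation derived by Kamchatnov, Kartashov, Larré and Pavloff (Eq. (42) of Ref. [18]).

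Write the final momenta as $(x_iq,\mathbf p_i)$, with $\sum x_i=1$ and transverse parts $\sum\mathbf p_i=0$. Using $\epsilon_s\simeq c_sk+k^3/8m^2c_s$, energy conservation becomes

$$
\sum_i\frac{c_sp_i^2}{2x_iq}=\frac{q^3}{8m^2c_s}\Big(1-\sum_ix_i^3\Big).
$$

For each transverse direction the quadratic form has determinant $c_s^2/(4q^2x_1x_2x_3)$. The energy delta function therefore integrates over $\mathbf p_1,\mathbf p_2$ to

$$
\frac{\pi^2q^5}{2m^2c_s^3}\,x_1x_2x_3\Big(1-\sum_ix_i^3\Big).
$$

The remaining integral over the simplex is

$$
\int dx_1dx_2\,(x_1x_2x_3)^2\Big(1-\sum_ix_i^3\Big)=\frac1{5040}-\frac1{27720}=\frac1{6160}.
$$

Including the factor $q^2/[3!(2\pi)^5]$, we find

$$
\Gamma_s(T=0)\simeq\frac{3(9r-1)^2}{2^{15}\cdot6160\,\pi^3}\,\frac{q^{11}}{m^4n^2c_s^3}.\tag{25}
$$

For $0<T\ll c_sq\ll\mu_s$, a thermal spin phonon $k$ can act as the soft leg in $s(k)+s(q)\to s+s$. By Eq. (19), the rate is the Beliaev rate $3q^5/(640\pi mn)$ for total density $2n$, multiplied by $\langle X^2\rangle\int d^3k\,(2\pi)^{-3}f(c_sk)\,\eta_k^2$. This adds to Eq. (25) the term

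$$
\delta\Gamma_s\simeq\frac{\pi(63r^2-6r+7)}{307200}\,\frac{T^4q^5}{m^2n^2c_s^5}.\tag{26}
$$

The other four-quasiparticle terms are smaller. Processes with two thermal legs have amplitude at most $O(q^2)$ and give $O(q^4T^5)$. Stimulated emission in the collinear decay gives $O(q^8T^3)$, which is small compared with $q^{11}+q^5T^4$. The three-quasiparticle rate must be added separately. It needs a thermal phonon with $k\ge x_-q$, and so is suppressed by $e^{-x_-c_sq/T}$.

## III. Conclusion

We have evaluated the long-wavelength Landau damping of an equal-mass binary Bose gas and found that it vanishes only for the spin mode of the symmetric mixture. That mode is damped because it briefly breaks the symmetry between the components, which opens otherwise forbidden decays of thermal quasiparticles. The resulting rate is $D(T)q^2$, with $D$ given by Eq. (17) and its limits by Eqs. (21) and (23). For repulsive coupling and $T\ll c_sq$, the four-quasiparticle rate is the sum of Eqs. (25) and (26).

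A small population imbalance $\eta_0$ gives $|C_{sss}|=|(3r+1)\eta_0|/\sqrt{8n}$ and $|C_{sdd}|=|(r-1)\eta_0|/\sqrt{8n}$. It restores a linear term $\Lambda_s\propto\eta_0^2$ through Eq. (8), so the quadratic law should be sought at $q\gg\Lambda_s/D$.

These results are perturbative and apply to a uniform gas at fixed coupling ratios. They require the splitting between the branches to exceed the widths of the thermal quasiparticles, so they cannot be continued to $g_{12}=0$. We have not treated traps, unequal masses or hydrodynamic fluctuation corrections of higher order.
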